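# Complete set of relaxation exponents in periodically driven Ising and Su-Schrieffer-Heeger chains

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine all the power laws $n^{-\nu}$ by which local correlators of the driven transverse field Ising and Su-Schrieffer-Heeger (SSH) chains can approach their steady state after $n$ drive cycles. The field, or one of the two hoppings, is driven with any waveform and amplitude, while the remaining coupling $J$ is static. We prove that the set of possible exponents depends on the drive frequency $\omega$ only through the integer $K=\lceil 2J/\hbar\omega\rceil$, and we give this set explicitly. The slowest possible decay is $n^{-1/(2K)}$ in the Ising chain and $n^{-1/(4K)}$ in the SSH chain. At every frequency, each allowed exponent is produced by a drive with finitely many harmonics. In particular, the known $n^{-1/3}$ relaxation of the Ising chain can occur if and only if $\hbar\omega<2J$. The bounds follow from a rotation number of the Floquet problem at complex momentum. We also give a four-kick protocol, solvable in closed form, under which the Ising magnetization relaxes as $n^{-1/4}$.

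## I. Introduction

Periodic driving is a standard way of taking a closed quantum system out of equilibrium [1,2]. A driven integrable system need not heat up indefinitely. Its local observables, sampled once per cycle, typically settle to values described by a periodic generalized Gibbs ensemble [3,4]. In free fermion chains the approach to these values is a power law in the number of cycles $n$.

Sen, Nandy and Sengupta found that this power law can switch between $n^{-3/2}$ and $n^{-1/2}$ as the frequency is varied [5]. Aditya, Samanta, Sen, Sengupta and Sen [6] studied the transitions between these dynamical phases. They argued that the deviation of a correlator from its steady value behaves as

$$\delta C(n)\sim n^{-(\alpha+1)/\beta},\tag{1}$$

where $\beta$ is the order of a stationary point of the Floquet spectrum and $\alpha$ is the order to which an amplitude vanishes there. For two specific protocols they found $\beta=2$, $3$ and $4$, with critical decays $n^{-1/3}$ and $n^{-3/4}$. Related critical exponents were obtained for quenches [7] and for a kicked chain [8].

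Higher degeneracies have since been found in the continuum Dirac equation with a periodically driven mass. Kraisler, Sagiv and Weinstein obtained dispersive decay as slow as $t^{-1/5}$ [9]. Bloch, Sagiv and Steinerberger reached $t^{-1/10}$ by a computer-assisted argument [10].

These works treat particular drives, and do not say which exponents are possible when the waveform is arbitrary. For a static lattice Hamiltonian, the hopping range limits the number of stationary points [11]. That argument is unavailable here, since a Floquet Hamiltonian generally has infinite range and a waveform has infinitely many adjustable parameters.

In this work we settle the question for both models of Ref. [6], when one coupling $J$ is static and the other is driven. The answer is governed by

$$K=\left\lceil \frac{2J}{\hbar\omega}\right\rceil ,\tag{2}$$

where $\lceil\cdot\rceil$ denotes rounding up. In the Ising chain, $K$ is the smallest number of drive quanta whose energy reaches that of a pair of domain walls at zero field. Our results are the following.

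First, whatever the waveform and amplitude,

$$\beta\le 4K\ \ \text{at a zone edge with an open Floquet gap},\qquad \beta\le 2K\ \ \text{otherwise}.\tag{3}$$

Second, these bounds are attained at every frequency. Every order from $2$ to $2K$ occurs inside the zone, and every even order from $4$ to $4K$ occurs at an edge.

Third, we classify the exponents. We say that a correlator has exponent $\nu$ if $0<\limsup_{n\to\infty} n^\nu|\delta C(n)|<\infty$. Every local correlator either decays faster than any power or has an exponent. Writing $j/d$ for a positive fraction in lowest terms, the exponents that occur at frequency $\omega$ are exactly

$$\begin{aligned}
\mathcal E_K^{\rm SSH}&=\{j/d:\ 2\le d\le 2K\}\cup\{j/d:\ d\text{ even},\ 2K<d\le 4K\},\\
\mathcal E_K^{\rm Ising}&=\{j/d:\ 2\le d\le 2K\}\cup\{j/d:\ d\text{ even},\ 2K<d\le 4K,\ j\ge3\}.
\end{aligned}\tag{4}$$

The slowest decay therefore changes with frequency in steps:

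| $\hbar\omega/J$ | $K$ | Slowest decay, Ising | Slowest decay, SSH |
|---|---|---|---|
| $[2,\infty)$ | 1 | $n^{-1/2}$ | $n^{-1/4}$ |
| $[1,2)$ | 2 | $n^{-1/4}$ | $n^{-1/8}$ |
| $[2/3,1)$ | 3 | $n^{-1/6}$ | $n^{-1/12}$ |

Two of our tools are borrowed. The rotation number is classical in the theory of Schrödinger operators [12], and our use of it is similar in spirit to bounds on the number of non-real eigenvalues of indefinite Sturm-Liouville problems [13]. The factorization used to build drives is that of quantum signal processing [14–16], which Bastidas *et al.* applied to dispersion engineering in the Ising chain [17]. To our knowledge, the comparison inequality behind Eq. (3), its saturation at a prescribed period, and the classification (4) are new.

The paper is arranged as follows. Section II proves Eq. (3), constructs the drives and derives the long-time expansion of the correlators. Sections III and IV establish Eq. (4) for the SSH and Ising models. Section V discusses the scope of the results.

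## II. General results

Both models reduce to the two-level Hamiltonians

$$H_p(t)=g(t)\,\hat a\cdot\vec\sigma+J(\cos p\;\hat a+\sin p\;\hat b)\cdot\vec\sigma ,\qquad -\pi<p\le\pi,\tag{5}$$

where $\hat a$ and $\hat b$ are fixed orthogonal unit vectors. We call $p=0,\pi$ the zone edges. The drive $g(t)$ is real, bounded, piecewise continuous, has period $T=2\pi/\omega$, and is non-zero on some interval. We set $J=\hbar=1$, so that $(K-1)\pi<T\le K\pi$, and define $\Theta=\int_0^Tg\,dt$.

### A. Discriminant and rotation number

A fixed spin rotation takes $\hat a$ to $\hat y$ and $\hat b$ to $-\hat x$. With $\zeta=e^{ip}$, the Schrödinger equation becomes

$$\dot\psi=\begin{pmatrix}0&-g-1/\zeta\\ g+\zeta&0\end{pmatrix}\psi .\tag{6}$$

This equation makes sense for every complex $\zeta\neq0$. Let $U(\zeta)$ be its evolution matrix over one period, and let

$$R(\theta)=\begin{pmatrix}\cos\theta&-\sin\theta\\ \sin\theta&\cos\theta\end{pmatrix},\qquad Q=R(\pi/2).\tag{7}$$

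Equation (6) gives $QU(\zeta)Q^{-1}=U(1/\zeta)$. The discriminant $D=\frac12{\rm Tr}\,U$ is therefore an entire function of $x=(\zeta+1/\zeta)/2$, and it is real for real $x$. Physical momenta correspond to $x=\cos p\in[-1,1]$. There $U=e^{-i\phi\,\hat n\cdot\vec\sigma}$ and $D=\cos\phi$, and the Floquet gap of Ref. [6] is $2\phi/T$. We call the gap open if $|D|<1$.

We will approximate one drive by another, so we need a continuity estimate. Put $G(t)=\int_0^tg\,dt'$. The substitution $\psi=R(G)\tilde\psi$ removes $g$ from Eq. (6) and leaves a coefficient matrix that is bounded and Lipschitz in $G$. By Gronwall's inequality, two drives of period $T$ obey

$$|D_1(x)-D_2(x)|\le {\rm const}\times\Big(|\Theta_1-\Theta_2|+\int_0^T|G_1-G_2|\,dt\Big)\tag{8}$$

on each compact set of complex $x$.

This estimate also covers $\delta$-function kicks, for which $G$ is a step function. For $m$ kicks of areas $\theta_j$, separated by intervals $t_j$,

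$$U=R(\theta_m)S_\zeta(t_m)\cdots R(\theta_1)S_\zeta(t_1),\qquad S_\zeta(t)=\begin{pmatrix}\cos t&-\zeta^{-1}\sin t\\ \zeta\sin t&\cos t\end{pmatrix}.\tag{9}$$

Here $D$ is a polynomial in $x$. Keeping the highest power of $\zeta$ gives

$$D=(-1)^m2^{m-1}\Big(\prod_{j=1}^m\sin\theta_j\sin t_j\Big)x^m+\text{lower powers}.\tag{10}$$

Now consider the unphysical rays $x\ge1$ and $x\le-1$, on which we take $\zeta\ge1$ and $\zeta\le-1$ respectively. Equation (6) is then real, and the polar angle $\vartheta$ of a real solution obeys

$$\dot\vartheta=g+\zeta\cos^2\vartheta+\zeta^{-1}\sin^2\vartheta .\tag{11}$$

The rotation number $\rho(x)=\lim_{n\to\infty}\vartheta(nT)/n$ exists, does not depend on $\vartheta(0)$, and is continuous in $x$ on each ray [18]. If $|D|<1$, then $U$ is conjugate to a rotation. If $|D|\ge1$, it has a real eigenvector whose eigenvalue has the sign of $D$. Hence

$$\cos\rho=\begin{cases}D,&|D|<1,\\ {\rm sgn}\,D,&|D|\ge1,\end{cases}\qquad\quad \rho(\pm1)=\Theta\pm T,\tag{12}$$

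where the last relation is read off from Eq. (11).

A first consequence is that $D$ is not constant, so the Floquet band is never exactly flat. Suppose $g\ge g_0>0$ on some interval. For $\zeta>\sup|g|$, the angle cannot cross a multiple of $\pi$ downwards, so it never falls by more than $\pi$. During the chosen interval it gains $\pi$ in a time at most

$$\int_0^\pi\frac{d\vartheta}{g_0+\zeta\cos^2\vartheta}=\frac{\pi}{\sqrt{g_0(g_0+\zeta)}}.$$

Thus $\rho\to\infty$ as $x\to\infty$, and Eq. (12) shows that $D$ is not constant. If instead $g\le-g_0$ on an interval, we use the symmetry $(g,\zeta,\vartheta)\to(-g,-\zeta,-\vartheta)$.

### B. Bound on the order of a stationary point

Let $\Omega$ be the complex $x$ plane with the two rays removed. For every $c\in(-1,1)$ other than $\cos(\Theta\pm T)$, we claim that

$$\#\{x\in\Omega:\ D(x)=c\}\ \le\ \#\{s\in[-1,1]:\ \cos(\Theta+Ts)=c\}\ \le\ 2K,\tag{13}$$

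with roots counted by multiplicity. If the $\sin p$ term is dropped from Eq. (5), the Hamiltonians at different times commute and the discriminant is $\cos(\Theta+Tx)$. Equation (13) says that the true discriminant takes a value no more often than this commuting one does.

The second inequality is elementary. The solutions of $\cos r=c$ form two progressions of step $2\pi$. Each has at most $K$ points in the open interval $(\Theta-T,\Theta+T)$, whose length is at most $2\pi K$.

We prove the first inequality for kicks with $0<\theta_j,t_j<\pi$ and then pass to a limit. The key fact is

$$\rho(x)=m\pi\ \text{ for large positive }x,\qquad \rho(x)=0\ \text{ for large negative }x.\tag{14}$$

To see this, start the cycle just before a kick, with $\vartheta$ in a small closed interval $\mathcal N$ centered at $\pi/2$. The kick moves $\mathcal N$ to a compact subinterval of $(\pi/2,3\pi/2)$. As $|\zeta|\to\infty$, the next factor $S_\zeta(t_j)$ sends all these directions uniformly towards the vertical.

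During that step the angle increases if $\zeta>0$ and decreases if $\zeta<0$. It changes by less than $\pi$, because $S_\zeta(t)$ has no real eigenvector for $0<t<\pi$. For large $|\zeta|$ the angle therefore ends in $\mathcal N+\pi$ in the first case and in $\mathcal N$ in the second. Repeating this $m$ times per cycle gives Eq. (14).

The equation $\cos r=c$ has exactly $m$ solutions in $(0,m\pi)$. Consider those outside the interval $I=[\Theta-T,\Theta+T]$. If $r>\Theta+T$, then Eqs. (12) and (14) and continuity give a point $x>1$ with $\rho(x)=r$. If $r<\Theta-T$, they give such a point with $x<-1$.

Different $r$ give different points, and $D=c$ at each of them. The polynomial $D-c$ has only $m$ roots. The number left for $\Omega$ is thus at most the number of solutions of $\cos r=c$ in $I$, which is Eq. (13).

Shifting one $\theta_j$ by $\pi$ reverses the signs of both $D$ and $\cos(\Theta+Ts)$. The result therefore holds for all areas $\theta_j\notin\pi\mathbb Z$.

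For a general drive, take $t_j=T/m$ and let $\theta_j$ be the integral of $g$ over the $j$th interval. If $\theta_j$ is a multiple of $\pi$, change it by $m^{-2}$. By Eq. (8), the discriminants converge to $D$ locally uniformly as $m\to\infty$. The middle member of Eq. (13) is unchanged for large $m$, since $c\ne\cos(\Theta\pm T)$. Hurwitz's theorem on the open set $\Omega$ now proves Eq. (13) for $g$. The same proof applies to drives containing kicks, provided $D$ is not constant.

Next, let $x_0\in[-1,1]$ and write $D(x)=c_0+b_0(x-x_0)^\mu+\cdots$ with $b_0\ne0$. We show that

$$\mu\le2K.\tag{15}$$

For $c$ close to $c_0$, the equation $D=c$ has $\mu$ roots near $x_0$. If $|x_0|<1$ they all lie in $\Omega$, and Eq. (13) gives the result.

If $x_0=1$, then $D$ is strictly monotonic just to the right of $x_0$. At most one of the $\mu$ roots lies on the ray, and none does if $(c-c_0)b_0<0$. We can arrange this sign with $|c|<1$, unless $|c_0|=1$ and $c_0b_0<0$. In that remaining case, the condition $|D|\le1$ to the left of $x_0$ forces $\mu$ to be even, so $\mu-1\le2K$ again implies Eq. (15). The point $x_0=-1$ is treated in the same way.

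To pass from $D$ to $\phi$, write $U=D-i\vec u\cdot\vec\sigma$. Near any $p_0$ we have $\vec u=(p-p_0)^l\vec v(p)$ with $\vec v$ analytic and $\vec v(p_0)\ne0$. We choose $\hat n=\vec v/|\vec v|$ and $e^{i\phi}=D+i(p-p_0)^l|\vec v|$. Then $\phi$ and $\hat n$ are locally analytic, even where the gap closes.

Let $\beta$ be the order of the zero of $\phi(p)-\phi(p_0)$. The map $p\mapsto\cos p$ is quadratic at the edges, and the map $\phi\mapsto\cos\phi$ is quadratic at a closed gap. Comparing orders in $D(\cos p)=\cos\phi$ gives

$$\beta=\begin{cases}2\mu,&\text{edge, open gap},\\ \mu,&\text{interior, open gap, or edge, closed gap},\\ \mu/2,&\text{interior, closed gap}.\end{cases}\tag{16}$$

Equations (15) and (16) prove Eq. (3).

The same method limits the number $N_b$ of stationary points in $0<p<\pi$. Return to kicks, and take an integer $l$ with $0<l<m$ and $l\pi\notin I$. Then $\rho=l\pi$ somewhere on one of the rays. For small $\delta$, the maximal interval around that point on which $|\rho-l\pi|<\delta$ is bounded and stays away from $x=\pm1$. At both of its ends $D=(-1)^l\cos\delta$, so it contains a zero of $D'$.

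These intervals are disjoint, and $D'$ has degree $m-1$. Hence $D'$ has no more zeros in $\Omega$ than $I$ has multiples of $\pi$. Every interior stationary point is a zero of $D'$, so Hurwitz's theorem gives, for every drive,

$$N_b\le\lfloor 2T/\pi\rfloor+1=\lfloor 4/\omega\rfloor+1 .\tag{17}$$

### C. Drives that attain the bound

Fix $T$ and an integer $\mu$ with $2\le\mu\le2K$. Let $x_0$ be $\pm1$, or any point of $(-1,1)$ outside a finite set specified below. We construct a drive with finitely many harmonics of $\omega$ such that:

1. $|D|<1$ on $[-1,1]$;
2. $D-D(x_0)$ has a zero of order exactly $\mu$ at $x_0$;
3. $D'$ has at most one other zero on $[-1,1]$, and that zero is simple.

*Kicks with a given discriminant.* This step is the factorization of Refs. [14–16]. We derive it because we need it to depend continuously on the target.

Let $P$ be a real polynomial of degree $m$, with $|P|<1$ on $[-1,1]$ and leading coefficient of sign $(-1)^m$. Put $A(\zeta)=P\big((\zeta+1/\zeta)/2\big)$. Since $1-A^2>0$ on the unit circle, we can write $1-A^2=h(\zeta)h(1/\zeta)$. Here $h$ is the real polynomial of degree $2m$ formed from the zeros outside the circle, with $h(0)>0$. It depends continuously on $P$. Define

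$$V=\begin{pmatrix}A(\zeta)&-\zeta^{m}h(1/\zeta)\\ \zeta^{-m}h(\zeta)&A(\zeta)\end{pmatrix},\qquad W=\begin{pmatrix}w^{-1}&0\\0&w\end{pmatrix},\qquad w^2=\zeta .\tag{18}$$

The matrix $V$ has real coefficients and contains only the powers $w^r,w^{r-2},\dots,w^{-r}$, with $r=2m$. It satisfies $\det V=1$ and $V(1/w)=QV(w)Q^{-1}$.

For any matrix with these properties and $r\geq1$, the top coefficient $V_r$ has rank one, because $\det V=1$. Choose $\chi$ so that the first row of $R(-\chi)V_r$ vanishes. Since $V_{-r}=QV_rQ^{-1}$, the second row of $R(-\chi)V_{-r}$ vanishes too. Therefore $W^{-1}R(-\chi)V$ has the same properties with degree $r-1$. The degree cannot drop further, since multiplying back restores degree $r$. At degree zero we are left with a rotation, so

$$V=R(\chi_0)\,W R(\chi_1)\,W\cdots W R(\chi_{2m}).\tag{19}$$

Each angle is fixed modulo $\pi$ by the range of a rank-one matrix, or by the final rotation, and so varies continuously with $P$.

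Replace every second $W$ by the equal matrix $Q^{-1}W^{-1}Q$, and use $WR(t)W^{-1}=S_\zeta(t)$. After a cyclic permutation under the trace, we obtain a product of the form (9) with $D=P$. By Eq. (10), none of its angles is a multiple of $\pi$. Reducing them to $(0,\pi)$ can only change the sign of $D$, and Eq. (10) shows that the sign is still that of $P$.

*The duration of the sequence.* Assume in addition that

$$(-1)^mP>-1\ \text{ for }x\ge1,\qquad P>-1\ \text{ for }x\le-1 .\tag{20}$$

By Eqs. (12) and (14), $\rho$ then stays in $(m\pi-\pi,m\pi+\pi)$ on the right ray and in $(-\pi,\pi)$ on the left ray. Define $\gamma_+=\arccos[(-1)^mP(1)]$ and $\gamma_-=\arccos P(-1)$, both in $(0,\pi)$. Evaluating $\rho$ at $x=\pm1$ gives

$$\sum_j(\theta_j+t_j)=m\pi+s_+\gamma_+,\qquad \sum_j(\theta_j-t_j)=s_-\gamma_- ,$$

with signs $s_\pm$ that are locally constant in $P$.

Two operations leave $D$ unchanged. Replacing every angle by $\pi$ minus itself conjugates $U$ by $\sigma_z$ and reverses both signs. Exchanging the roles of kicks and intervals amounts to conjugation by $W$, the change $\zeta\to1/\zeta$ and a cyclic permutation, and it reverses only $s_-$. We may therefore take $s_+=-1$ and $s_-=1$, which gives the exact duration

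$$\sum_jt_j=\frac{m\pi-\gamma_+-\gamma_-}{2}.\tag{21}$$

*Matching the period.* Take $P=c+(-1)^m\epsilon\,q(x)$, where $q$ has degree $m$ and a positive leading coefficient. For $|c|<1$ and small $\epsilon>0$, all the conditions on $P$ hold.

If $T<K\pi$, we choose $m=2K$ and

$$q'(x)=(x-x_0)^{\mu-1}(x+2)^{2K-\mu}.\tag{22}$$

At $\epsilon=0$ the right side of Eq. (21) is $K\pi-\arccos c$, which equals $T$ for one value of $c\in(-1,1)$. By the implicit function theorem, it still equals $T$ for small $\epsilon$, with $c$ depending continuously on $\epsilon q$.

If $T=K\pi$, we choose $m=2K+1$ and $c=0$, and multiply Eq. (22) by $x-x_1$, where

$$x_1=x_0+\frac{M_\mu}{M_{\mu-1}},\qquad M_l=\int_{-1}^1(x-x_0)^l(x+2)^{2K-\mu}dx .$$

Both integrals are polynomials in $x_0$ that are non-zero at $x_0=\pm1$. Their zeros form the finite set of excluded points. This choice gives $x_1\neq x_0$ and $q(1)=q(-1)$. Hence $\gamma_++\gamma_-=\pi$, and Eq. (21) equals $K\pi$.

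In both cases we have a kicked drive of period $T$ with properties 1–3.

*Smoothing the kicks.* Add $\sum_{l=1}^{\mu-1}a_l(x-x_0)^l$ to $q$, with $\mathbf a$ in a small closed ball around zero. If $T<K\pi$, readjust $c$ to keep the period fixed. If $T=K\pi$, restore $q(1)=q(-1)$ by adding a multiple of $(x-x_0)^{\mu'}$, where $\mu'$ is the odd one of $\mu$ and $\mu+1$.

This gives a continuous family of kicked drives of period $T$. The Taylor coefficients of $D$ at $x_0$, of orders $1,\dots,\mu-1$, are $(-1)^m\epsilon\,\mathbf a$.

Place the time origin between two kicks, and convolve each drive with the Fejér kernel of order $M$ and period $T$. The result has finitely many harmonics and the same $\Theta$. As $M\to\infty$, its integral $G$ converges in $L^1$, uniformly in $\mathbf a$. By Eq. (8) and Cauchy's formula, the Taylor coefficients become

$$(-1)^m\epsilon\,[\mathbf a+\mathbf e_M(\mathbf a)],$$

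where $\mathbf e_M$ is continuous and tends to zero uniformly.

For large $M$, the map $\mathbf a\mapsto-\mathbf e_M(\mathbf a)$ sends the ball into itself. Brouwer's theorem gives a fixed point $\mathbf a_M$, at which all $\mu-1$ coefficients vanish exactly. Since $\mathbf a_M\to0$, the corresponding discriminants converge locally uniformly to the original $P$. Properties 1–3 then hold for large $M$, by uniform convergence and Hurwitz's theorem. This completes the construction.

### D. Decay of the correlators

We work in the thermodynamic limit. The initial state is translation invariant, with two-point functions that decay faster than any power of the distance. By a local correlator we mean the expectation value of a Hermitian fermion bilinear of finite range. Up to a constant, it has the form

$$C(n)=\int\frac{dp}{2\pi}\ \vec o(p)\cdot\mathcal R_p^{\,n}\,\vec m(p).\tag{23}$$

The trigonometric polynomial $\vec o$ specifies the observable, and the smooth vector $\vec m$ specifies the initial state. The matrix $\mathcal R_p$ is the rotation by $2\phi$ about $\hat n$.

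The components along $\hat n$ give the steady value. With $\perp$ denoting the components normal to $\hat n$, the rest is

$$\delta C(n)={\rm Re}\int\frac{dp}{2\pi}f(p)\,e^{2in\phi(p)},\qquad f=\vec o_\perp\cdot\vec m_\perp-i\,\vec o_\perp\cdot(\hat n\times\vec m_\perp).\tag{24}$$

The real part of the integrand does not depend on the local choice of $(\phi,\hat n)$, so we may use a partition of unity. There are finitely many stationary points, and the regions away from them contribute less than any power of $n$.

Near a stationary point of order $\beta$, introduce an increasing variable $y$ by $\phi-\phi_0=\eta y^\beta$ with $\eta=\pm1$. Let $f_\alpha$ be the Taylor coefficients of $f\,dp/dy$ at $y=0$. The stationary phase theorem for the phase $y^\beta$ (Ref. [19], Sec. 7.7) gives the contribution of this point as the asymptotic series

$$\frac1{2\pi}\,{\rm Re}\ e^{2in\phi_0}\sum_{\alpha\ge0}f_\alpha I_{\alpha\beta}\,(2n)^{-(\alpha+1)/\beta},\tag{25}$$

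where, with $\nu=(\alpha+1)/\beta$,

$$I_{\alpha\beta}=\frac{\Gamma(\nu)}{\beta}\Big[e^{i\eta\pi\nu/2}+(-1)^\alpha e^{i(-1)^\beta\eta\pi\nu/2}\Big].\tag{26}$$

For even $\beta$, this coefficient vanishes exactly when $\alpha$ is odd. For odd $\beta$, it vanishes exactly when $\beta$ divides $\alpha+1$. These selection rules refine Eq. (1). In particular, integer exponents never occur.

Collecting terms gives $\delta C(n)\sim\sum_\nu n^{-\nu}a_\nu(n)$, where each $a_\nu(n)$ is a finite sum of terms $e^{i\lambda n}$ with constant coefficients and real $\lambda$. By Dirichlet's theorem on simultaneous approximation,

$$\limsup_{n\to\infty}|a_\nu(n)|\ge|a_\nu(n_0)|\quad\text{for every integer }n_0 .\tag{27}$$

The exponent of the correlator is thus the smallest $\nu$ for which $a_\nu$ does not vanish identically on the integers. If there is no such $\nu$, the decay is faster than any power.

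## III. SSH model

The SSH chain [20] has the Hamiltonian

$$H=\sum_j\big[\gamma_1(t)\,a_j^\dagger b_j+\gamma_2\,b_j^\dagger a_{j+1}+{\rm H.c.}\big].\tag{28}$$

We drive $\gamma_1$, keep $\gamma_2=J=1$, and consider bilinears that conserve the particle number. In momentum space Eq. (28) has the form (5), with $g=\gamma_1$, $\hat a=\hat x$ and $\hat b=\hat y$. The unit cell momentum $p$ equals $2k$ in the notation of Ref. [6].

We first show that no exponent lies outside $\mathcal E_K^{\rm SSH}$. A point with $\beta\le2K$ contributes non-integer fractions with denominator at most $2K$. By Eqs. (15) and (16), the only other stationary points are edges with an open gap and even $\beta\le4K$. Only even $\alpha$ contribute there, so the reduced denominator is even and at most $4K$.

Conversely, take $j/d\in\mathcal E_K^{\rm SSH}$. If $d\le2K$, use the drive of Sec. II C with an interior point and $\mu=d$. Otherwise use an edge with $\mu=d/2$. In both cases there is a stationary point $p_0$ with $\beta=d$. Put $\alpha=j-1$. Since $j$ and $d$ are coprime and $d\ge2$, we have $I_{\alpha\beta}\ne0$.

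As the initial state we take the half-filled product state of Ref. [6], which has $\vec m=(\cos\varphi,\sin\varphi,0)$ for all $p$. We choose $\varphi$ so that $\vec m$ is not parallel to $\hat n(p_0)$. As the observable we take

$$\vec o(p)=\vec o_0\,\sin^\alpha(p-p_0)\prod_{r}\big[1-\cos(p-p_r)\big]^N,\tag{29}$$

where $p_r$ runs over the other stationary points. For large $N$ their contributions are $o(n^{-j/d})$.

By Eq. (24), the constant vector $\vec o_0$ can be chosen to give $f_\alpha$ any complex value. We make $f_\alpha I_{\alpha\beta}$ real and non-zero. Then

$$\delta C(n)={\rm const}\times n^{-j/d}\cos(2n\phi_0)+o(n^{-j/d}),$$

with a non-zero constant. This proves the first line of Eq. (4).

The slowest decay, $n^{-1/(4K)}$, already appears in the correlator $\langle a_j^\dagger b_j\rangle$ studied in Ref. [6]. Its imaginary part has $\vec o=\hat y/2$. Take the drive with $\mu=2K$ at an edge. At both edges $\hat n=\pm\hat x$, so $f=\frac12\sin\varphi$ there. Only edges can have $\beta=4K$, and ${\rm Re}\,I_{0\beta}>0$. Hence $a_{1/(4K)}(0)\ne0$ whenever $\sin\varphi\ne0$, and Eq. (27) gives the exponent $1/(4K)$.

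## IV. Ising model

In the conventions of Ref. [6], the Ising chain is

$$H=-\frac12\sum_j\big[g(t)\,\tau_j^x+\tau_j^z\tau_{j+1}^z\big].\tag{30}$$

After a Jordan-Wigner transformation with $\tau_j^x=1-2c_j^\dagger c_j$, the spinor $(c_k,c_{-k}^\dagger)^T$ evolves under

$$H_k=\vec h\cdot\vec\sigma,\qquad \vec h=(\sin k,\ 0,\ g-\cos k).\tag{31}$$

This is Eq. (5) with $\hat a=\hat z$, $\hat b=\hat x$ and $p=\pi-k$.

Fermi statistics now impose a constraint. The component $m_z=1-\langle c_k^\dagger c_k\rangle-\langle c_{-k}^\dagger c_{-k}\rangle$ is even in $k$. The components $m_{x,y}$ come from $\langle c_kc_{-k}\rangle$ and are odd. The vector $\vec o$ has the same parities: hopping terms give cosines in $o_z$, and pairing terms give sines in $o_{x,y}$. Since also $U_{-k}=\sigma_zU_k\sigma_z$, the integrand of Eq. (23) is even in $k$.

At an edge $k_0$ with an open gap, $\hat n$, $\vec m$ and $\vec o$ all lie along $\hat z$. Both $\vec m_\perp$ and $\vec o_\perp$ are then $O(k-k_0)$, so only $\alpha\ge2$ contribute.

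The argument of Sec. III shows that every exponent lies in $\mathcal E_K^{\rm SSH}$. Suppose its reduced denominator $d$ exceeds $2K$. It must then come from an open edge, and $d$ divides $\beta\le4K$. Hence $d=\beta$ and $j=\alpha+1\ge3$. Every exponent therefore lies in $\mathcal E_K^{\rm Ising}$.

For the converse we use the polarized state $\tau_j^x=1$, which has $\vec m=\hat z$. We choose the drive as in Sec. III, with a stationary point $k_0$ of order $d$. We need $\hat n(k_0)\neq\pm\hat z$ if $k_0$ is interior, and $\partial_k\hat n(k_0)\ne0$ if it is an edge.

Both conditions can be met by shifting the time origin, which does not change $D$. The axis for a cycle starting at time $t$ obeys $\partial_t\hat n=2\vec h\times\hat n$. If the first condition failed for all $t$, we would have $\vec h\times\hat z=0$, which is false for $\sin k_0\neq0$. If the second failed for all $t$, differentiating in $k$ would give $\partial_k\vec h\times\hat z=0$, which is false at an edge.

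We take observables of the form

$$\vec o=F(\cos k)\,(o_1\sin k,\ o_2\sin k,\ o_3),\tag{32}$$

where the polynomial $F$ vanishes to high order at the stationary points other than $\pm k_0$.

For interior $k_0$, let $F$ have a zero of order $j-1$ at $\cos k_0$. The points $\pm k_0$ contribute equally. The constants $o_i$ give $f_{j-1}$ any complex value, and the exponent $j/d$ follows as in Sec. III.

For an edge, $j$ is odd and at least $3$. Let $F$ have a zero of order $(j-3)/2$ at $\cos k_0$, and take $o_1=o_2=0$, $o_3=1$. Then $f=F\,(1-n_z^2)$ is real and vanishes to order $\alpha=j-1$. Moreover ${\rm Re}\,I_{\alpha\beta}\propto\cos(\pi j/2d)\neq0$, so Eq. (27) gives the exponent $j/d$. This proves the second line of Eq. (4).

The slowest exponents need no special observable. For the transverse magnetization in the polarized state, $f=1-n_z^2\ge0$. Take the drive with an interior point of order $\beta$, where $2\le\beta\le2K$. By properties 1 and 3, any other interior stationary point has order $2$, and the edges contribute $O(n^{-3/4})$. All contributions to $a_{1/\beta}(0)$ are non-negative, and those from $\pm k_0$ are positive. Combining this with Eq. (4), we find for every integer $\beta\geq3$ that

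$$\delta\langle\tau^x\rangle\sim n^{-1/\beta}\ \text{ occurs for some drive}\quad\Longleftrightarrow\quad \omega<\frac{2}{\lceil\beta/2\rceil-1}.\tag{33}$$

For a Gaussian initial state such as the polarized one, Wick's theorem extends the upper bound to spin operators. The reduced density matrix of any finite block of spins converges as $O(n^{-1/(2K)})$.

These results agree with the square pulse numerics of Ref. [6]. The $n^{-1/3}$ transition was found there at $\omega\simeq1.50$, below the threshold $\omega=2$. The transition at $\omega\simeq3.64$ has $\beta=4$ at an edge, which saturates Eq. (3) for $K=1$. That work also stated that the first transition reached from high frequency is of the edge type. Equation (3) shows that two interior stationary points cannot merge into a degenerate one at any $\omega\ge2$, for any waveform.

We end with an explicit protocol that saturates the bound for $K=2$. Apply four kicks of area $\pi/2$, each of which rotates all spins by $90^\circ$ about the $x$ axis, after the intervals

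$$(t_1,t_2,t_3,t_4)=\Big(\frac{5\pi}6,\ \frac\pi6,\ \frac\pi2,\ \frac\pi3\Big).\tag{34}$$

The period is $T=11\pi/6$, so $\omega=12/11$. Since $QS_\zeta Q=-S_{1/\zeta}$, we have

$$U=S_{1/\zeta}(t_4)\,S_\zeta(t_3)\,S_{1/\zeta}(t_2)\,S_\zeta(t_1).$$

Conjugation by $W$ turns this into $R(t_4)S_{\zeta^2}(t_3)R(t_2)S_{\zeta^2}(t_1)$. Thus $D$ is quadratic in $X=2x^2-1$. Its leading coefficient is $\sqrt3/4$ by Eq. (10). Its values at $X=\pm1$ are $\cos[t_2+t_4\pm(t_1+t_3)]=\pm\sqrt3/2$. These three data give

$$\cos\phi(k)=\sqrt3\,\Big(\cos^4k-\frac12\Big).\tag{35}$$

Near $k=\pm\pi/2$ we have $\phi=5\pi/6-2\sqrt3\,\delta k^4+\cdots$. At these points $S_{1/\zeta}(t)=S_\zeta(-t)$, so $U$ is a pure Ising evolution and $n_z=0$. The edges contribute $O(n^{-3/2})$. Equation (25) then yields

$$\delta\langle\tau^x\rangle=\frac{\Gamma(1/4)}{2\pi\,(4\sqrt3\,n)^{1/4}}\,\cos\Big(\frac{5\pi n}{3}-\frac\pi8\Big)+O(n^{-3/4}).\tag{36}$$

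No drive with $\omega\geq1$ can produce a slower power law.

## V. Discussion

We have found every relaxation exponent that the driven Ising and SSH chains can display at a given frequency when one coupling is static. The values $\beta=2,3,4$ of Ref. [6] are the first members of an infinite sequence. Higher members become available only when the frequency drops below the thresholds $\hbar\omega=2J/l$, with $l=1,2,\dots$. Increasing the amplitude or adding harmonics does not move these thresholds. The reason is that the rotation number forces all but at most $2K$ roots of $D(x)=c$ to lie at unphysical momenta.

The results extend to a bounded, piecewise continuous coupling $J(t)\ge J_{\min}>0$. The change of time $ds=J(t)\,dt$ reduces this case to the one treated here, with $K=\lceil\int_0^TJ\,dt/\pi\hbar\rceil$.

Some condition on the sign is essential. In the SSH protocol of Ref. [6], $\gamma_{1,2}=\pm1+6\sin\omega t$, so both hoppings change sign. That work finds $\beta=3$ at a closed gap for $\omega\simeq9.98$, although $\int_0^T|\gamma_2|\,dt\simeq2.4$ is less than $\pi$. Drives that reverse both couplings can even make the Floquet band exactly flat [21].

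Our bounds concern exponents. The prefactors depend on the drive, and so does the time at which the asymptotic regime begins. The drives with large $\beta$ are finely tuned, and we have not estimated the amplitude or the number of harmonics that they require. Finally, the proof uses the fact that the static term in Eq. (5) has the same magnitude at all momenta. Whether a similar classification holds for the anisotropic $XY$ chain, or in higher dimensions, remains open.

## References

[1] A. Polkovnikov, K. Sengupta, A. Silva, and M. Vengalattore, Rev. Mod. Phys. **83**, 863 (2011).

[2] M. Bukov, L. D'Alessio, and A. Polkovnikov, Adv. Phys. **64**, 139 (2015).

[3] A. Russomanno, A. Silva, and G. E. Santoro, Phys. Rev. Lett. **109**, 257201 (2012).

[4] A. Lazarides, A. Das, and R. Moessner, Phys. Rev. Lett. **112**, 150401 (2014).

[5] A. Sen, S. Nandy, and K. Sengupta, Phys. Rev. B **94**, 214301 (2016).

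[6] S. Aditya, S. Samanta, A. Sen, K. Sengupta, and D. Sen, arXiv:2112.02915.

[7] A. A. Makki, S. Bandyopadhyay, S. Maity, and A. Dutta, arXiv:2112.02930.

[8] P. Das and A. Dutta, arXiv:2409.08830.

[9] J. Kraisler, A. Sagiv, and M. I. Weinstein, arXiv:2501.07466.

[10] A. Bloch, A. Sagiv, and S. Steinerberger, arXiv:2603.28715.

[11] M. Gluza, J. Eisert, and T. Farrelly, arXiv:1809.08268.

[12] R. Johnson and J. Moser, Commun. Math. Phys. **84**, 403 (1982).

[13] A. B. Mingarelli, "Indefinite Sturm-Liouville problems," in Lecture Notes in Mathematics, Vol. 964 (Springer, 1982).

[14] G. H. Low, T. J. Yoder, and I. L. Chuang, Phys. Rev. X **6**, 041067 (2016).

[15] A. Gilyén, Y. Su, G. H. Low, and N. Wiebe, arXiv:1806.01838.

[16] J. Haah, Quantum **3**, 190 (2019).

[17] V. M. Bastidas, S. Zeytinoğlu, Z. M. Rossi, I. L. Chuang, and W. J. Munro, arXiv:2309.04538.

[18] A. Katok and B. Hasselblatt, *Introduction to the Modern Theory of Dynamical Systems* (Cambridge University Press, 1995), Sec. 11.1.

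[19] L. Hörmander, *The Analysis of Linear Partial Differential Operators I* (Springer, 1983).

[20] W. P. Su, J. R. Schrieffer, and A. J. Heeger, Phys. Rev. Lett. **42**, 1698 (1979).

[21] T. Banerjee, S. Choudhury, and K. Sengupta, arXiv:2404.06536.
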